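\documentclass[final,3p,times]{elsarticle}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\biboptions{sort&compress}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\KK}{\mathcal K}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\journal{Preprint}

\begin{document}

\begin{frontmatter}

\title{FS-lattices need not be retracts of bifinite lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huth, Jung and Keimel asked whether every FS-lattice is a retract of a bifinite lattice by maps preserving all suprema. We show that the answer is no. For convex bodies \(A\subseteq B\) in \(\R^d\), let \(\KK(A,B)\) be the lattice of convex bodies between them. It is always a countably based FS-lattice, and we prove that it is such a retract if and only if \(d=1\) or \(A=B\). The proof turns a join-preserving map close to the identity into a separately convex kernel close to a saddle. If the map has finite image, a rank-one flux argument makes the kernel jointly convex, which is impossible. For \(d\ge4\) the same kernel excludes even approximations of finite breadth. A second, arithmetic obstruction gives counterexamples that are modular and have breadth two, whereas no counterexample is distributive.
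\end{abstract}

\end{frontmatter}

\section{Introduction}

FS-lattices were introduced by Huth, Jung and Keimel \cite{HJK1994,HJK2000} as the linear counterpart of Jung's FS-domains \cite{Jung1990}. A map is called linear if it preserves all suprema. With these maps, FS-lattices form a maximal \(*\)-autonomous full subcategory of the continuous lattices, and they provide domain-theoretic models of linear logic. The algebraic FS-lattices are the bifinite lattices. Huth, Jung and Keimel left open whether every FS-lattice is a linear retract of a bifinite lattice \cite{HJK2000}, that is, whether the whole category arises from finite lattices by bilimits and retracts. Their results give a positive answer for distributive FS-lattices, which are completely distributive.

The parallel question for domains was settled in 2026. Chen, Kou and Lyu \cite{CKLdisk} and, independently, Abbadini \cite{Abbadini2026} exhibited FS-domains that are not RB-domains, and Chen \cite{ChenCone} classified the cone domains that are RB. These results do not decide the lattice question. They exclude finite-valued \emph{monotone} approximations of the identity, and every continuous lattice has such approximations \cite{Gierz2003}. An obstruction for lattices has to use the preservation of joins.

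Here we answer the question of Huth, Jung and Keimel negatively. Our main tool comes from the classification by Chen, Kou and Lyu \cite{CKLposets} of the finite posets whose probabilistic powerdomain is RB. Their idea is that the weak derivative of a finite-valued map is a superposition of rank-one jumps. An order condition gives the jumps a sign and confines the derivative to a closed matrix cone, which misses the derivative of the intended limit. We use this idea one derivative higher, for the Hessian of a kernel attached to a join-preserving map.

A convex body is a compact convex set with nonempty interior. For convex bodies \(A\subseteq B\) in \(\R^d\), \(d\ge1\), put
\[
        \KK(A,B)=\{K\text{ compact and convex}:A\subseteq K\subseteq B\}.
\]
Under inclusion this is a complete lattice, with \(K\vee K'=\conv(K\cup K')\). It is always a countably based FS-lattice, and our main result reads
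\[
\boxed{
        \KK(A,B)\text{ is a linear retract of a bifinite lattice}
        \quad\Longleftrightarrow\quad
        d=1\ \text{ or }\ A=B.}
\]
For instance, the convex sets between two concentric discs of different radii form a counterexample, and so does every nontrivial interval of that lattice. In geometric terms, convex bodies cannot be rounded accurately to finitely many shapes by a rule that commutes with convex hulls.

We also rule out two natural weakenings of the question. The positive answer for distributive lattices does not extend to modular lattices, even those of breadth two. Moreover, for \(d\ge4\) the lattices above remain counterexamples when finite lattices are replaced, as building blocks, by arbitrary lattices of finite breadth.

There are two independent obstructions. The first is elementary and gives the modular examples. In a lattice of formal balls over a metric tree, a join-preserving map near the identity has a coordinate function that commutes with certain translations. If their lengths are incommensurable, the map has infinite image.

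The second is local and gives the classification. Testing a join-preserving map on points and half-spaces produces a kernel \(G(x,y)\). It is convex in each variable, and it is close to \(x\cdot y+\kappa|x|^2\) when the map is close to the identity. For a map with finite image, the blow-ups of \(G\) have finite-valued gradients. Their jumps are symmetric of rank one, so separate convexity makes them positive semidefinite. It follows that \(G\) is jointly convex, although the quadratic it approximates is a saddle.

Section~\ref{sec:prelim} collects the facts on FS-lattices that we need. Section~\ref{sec:rotation} treats the modular examples. Section~\ref{sec:kernel} constructs the kernel, and Section~\ref{sec:euclidean} proves the finite-step obstruction and its companion for finite breadth. The classification and its consequences are in Section~\ref{sec:classification}.

\section{FS-lattices and finite approximants}\label{sec:prelim}

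\subsection{Lattice-theoretic notation}

For continuous lattices and the way-below relation \(\ll\) we refer to \cite{Gierz2003}. A map between complete lattices is \emph{linear} if it preserves all suprema, including the empty one. A map \(f:L\to L\) is \emph{finitely separated} if there is a finite set \(S\subseteq L\) such that each \(x\in L\) admits \(m\in S\) with \(f(x)\le m\le x\). Following \cite{HJK2000}, a complete lattice is an \emph{FS-lattice} if its identity is the supremum of a directed family of finitely separated linear maps. A \emph{bifinite lattice} is an algebraic FS-lattice. We call \(L\) a \emph{linear retract} of \(M\) if there are linear maps \(\iota:L\to M\) and \(r:M\to L\) with \(r\iota=\id_L\).

A join-semilattice has \emph{breadth at most \(N\)} if the join of any nonempty finite family is already the join of at most \(N\) of its members. This property passes to subsemilattices and to images under join-preserving maps. Throughout, \emph{join-preserving} refers to binary joins only.

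The description of retracts by maps with finite image is known \cite{HJK2000}. We prove the two implications that we use.

\begin{lemma}[Retracts and finite images]\label{lem:retract}
Let \(L\) be a complete lattice.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If \(L\) is a linear retract of a bifinite lattice, then \(\id_L\) is the supremum of a directed family of linear maps with finite image.
\item If \(\id_L\) is the supremum of an increasing sequence of such maps, then \(L\) is a linear retract of a bifinite lattice.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let \(\iota,r\) exhibit \(L\) as a linear retract of a bifinite lattice \(M\), and let \((g_i)\) witness that \(M\) is FS. Suppose that \(g=g_i\) is separated by a set \(S\) with \(N\) elements. Given \(x\in M\), choose \(m_k\in S\) with \(g^{k+1}(x)\le m_k\le g^k(x)\). Two of \(m_0,m_2,\ldots,m_{2N}\) coincide, say \(m_k=m_l\) with \(l\ge k+2\). Then
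\[
        g^{k+1}(x)\le m_k=m_l\le g^{k+2}(x)\le g^{k+1}(x).
\]
Thus the iterates of \(g\) stabilize at the linear map \(g^\infty=g^{2N}\). Its values are fixed by \(g\), so they lie in \(S\). The family \((g_i^\infty)\) is directed. Each compact element is fixed by some \(g_i\), so \(\sup_i g_i^\infty=\id_M\) by algebraicity. The maps \(rg_i^\infty\iota\) are as required.

(ii) Let \((f_k)\) be the sequence, and let \(F_k\) be the finite set of all joins of subsets of \(f_1(L)\cup\cdots\cup f_k(L)\). The increasing sequences \((x_k)\) with \(x_k\in F_k\) form a complete lattice \(M\) with coordinatewise suprema. The maps
\[
        (x_k)\longmapsto(x_1,\ldots,x_N,x_N,x_N,\ldots)
\]
are linear and idempotent, have finite image, and increase to \(\id_M\). Their values are therefore compact, and \(M\) is bifinite. Put \(\iota(x)=(f_k(x))_k\) and \(r((x_k))=\sup_k x_k\).
\end{proof}

\subsection{Convex-analytic notation}

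We write \(x\cdot y\) and \(|x|\) for the Euclidean inner product and norm. The support function of a nonempty compact convex set \(K\) is \(h_K(y)=\max_{x\in K}x\cdot y\). It satisfies \(h_{K\vee K'}=\max(h_K,h_{K'})\), and the Hausdorff distance \(d_H\) is the uniform distance between support functions on the unit sphere. By the Blaschke selection theorem, \(\KK(A,B)\) is compact for \(d_H\); see \cite[Chapter~1]{Schneider2014}.

A function is \emph{quasiconvex} if its value on a segment never exceeds the larger of its values at the endpoints. A function \(G(x,y)\) is \emph{separately convex} if it is convex in \(x\) for each \(y\) and convex in \(y\) for each \(x\). A convex or concave function with oscillation at most \(m\) on a ball of radius \(R\) is \(m/(R-r)\)-Lipschitz on the concentric ball of radius \(r<R\). In particular, a bounded separately convex function on a product of balls is locally Lipschitz in the interior. One-sided derivatives are denoted by \(g'_-\) and \(g'_+\).

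\subsection{Compact lattices with a shift}

Both families of examples are FS for the same reason. The argument is a linear version of Lawson's argument for formal balls \cite{Lawson2008}.

\begin{lemma}[Shift criterion]\label{lem:shift}
Let \(Z\) be a compact Hausdorff space, and let \(L\subseteq C(Z)\) be compact in the uniform norm. Suppose that \(L\) has a least element \(\alpha\) and is closed under pointwise maxima and under the maps
\[
        \sigma_\eps(g)=\max(g-\eps,\alpha),\qquad \eps>0.
\]
Then \(L\) is a countably based FS-lattice in which nonempty suprema are pointwise. If \(L\) is a linear retract of a bifinite lattice, then \(\id_L\) is a uniform limit of linear maps with finite image.
\end{lemma}

\begin{proof}
Every cluster point of an increasing net in \(L\) equals its pointwise supremum. By compactness, the net converges uniformly to this supremum, which lies in \(L\). Applying this to nets of finite maxima shows that \(L\) is complete and that nonempty suprema are pointwise. Hence each \(\sigma_\eps\) is linear, \(\sigma_\eps(g)\ll g\), and \(\sigma_{1/n}\) increases to \(\id_L\).

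Cover \(L\) by nonempty subsets \(S_1,\ldots,S_N\) of diameter at most \(\eps\), and put \(m_k=\sup\sigma_\eps(S_k)\). For \(g,g'\in S_k\) we have \(\sigma_\eps(g')\le g\). Thus
\[
        \sigma_\eps(g)\le m_k\le g\qquad(g\in S_k),
\]
and \(L\) is FS. Also \(g-2\eps\le\sigma_\eps(m_k)\ll g\). So the finite joins of the elements \(\sigma_\eps(m_k)\), for \(\eps=1,\frac12,\frac13,\ldots\), form a countable basis.

Finally, let \((f_i)\) be given by Lemma~\ref{lem:retract}(i). Each net \(f_i(m_k)\) converges uniformly to \(m_k\), so some \(i\) satisfies \(f_i(m_k)\ge m_k-\eps\) for all \(k\). For \(g\in S_k\) this gives \(g-2\eps\le f_i(m_k)\le f_i(g)\le g\).
\end{proof}

\begin{corollary}\label{cor:bodies}
The lattice \(\KK(A,B)\) is a countably based FS-lattice. If it is a linear retract of a bifinite lattice, then its identity is a uniform limit, for \(d_H\), of linear maps with finite image.
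\end{corollary}

\begin{proof}
Place the origin in \(\Int A\), and represent \(K\) by the function \(\log h_K\) on the unit sphere. Joins become maxima, and \(\sigma_\eps(K)=A\vee e^{-\eps}K\). All the functions \(h_K\) lie between two positive constants, so the resulting uniform metric is bi-Lipschitz equivalent to \(d_H\). Lemma~\ref{lem:shift} applies.
\end{proof}

\section{The rotation obstruction}\label{sec:rotation}

This section needs no analysis. Fix \(0<\theta<1\), put \((c_1,c_2,c_3)=(0,\theta,1)\), and define
\[
        E_\theta=\{(u,v,w_1,w_2,w_3)\in\R^5:
        \max(u,v+c_j,w_j)\text{ is attained at least twice, for each }j\}.
\]
The condition says that each of the three numbers is at most the maximum of the other two. Hence \(E_\theta\) is a closed set, stable under coordinatewise maxima and under adding a common constant to all coordinates. Equivalently, the condition says that \(w_j\le\max(u,v+c_j)\), with equality unless \(u=v+c_j\). Let \(e(u,v)\) be the element for which equality holds for all \(j\), and put
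\[
        L_\theta=\{z\in E_\theta:e(-9,-9)\le z\le e(9,9)\}.
\]

\begin{lemma}[Formal balls over a tree]\label{lem:tree}
The lattice \(L_\theta\) is a countably based modular FS-lattice of breadth two.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:shift}, with \(Z\) a five-point set, shows that \(L_\theta\) is a countably based FS-lattice.

Let \(T\) be the metric tree obtained from \(\R\) by attaching a half-line at each point \(c_j/2\). A point \(p\in T\) has a foot \(\xi\in\R\) and a height \(r\ge0\), where \(r=0\) unless \(\xi\) is one of the \(c_j/2\). For \(t\in\R\), set
\[
        u=t+r+\xi,\qquad v=t+r-\xi,\qquad
        w_j=\begin{cases}u-2r,&\xi=c_j/2,\\ \max(u,v+c_j),&\xi\ne c_j/2.\end{cases}
\]
This is a bijection \(T\times\R\to E_\theta\). Each coordinate has the form \(t+g(p)\), where \(g\) is \(1\)-Lipschitz and decreases at unit speed towards one of the five ends of \(T\), and each end occurs. Every segment of \(T\) extends to an end. The order of \(E_\theta\) therefore becomes
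\[
        (p,t)\le(p',t')\quad\Longleftrightarrow\quad \dist(p,p')\le t'-t.
\]
Since \(t\mapsto-t\) reverses this order, \(E_\theta\) has binary meets as well as binary joins.

Call \(t\) the level. By the triangle inequality, a common upper bound of two incomparable elements \((p,t)\) and \((p',t')\) has level at least \((t+t'+\dist(p,p'))/2\). An upper bound of this level exists over the segment from \(p\) to \(p'\), so this is the level of the join. Dually, the meet has level \((t+t'-\dist(p,p'))/2\). The levels of the join and the meet thus add up to \(t+t'\), as they also do for comparable elements. The level is therefore a strictly increasing valuation, and \(E_\theta\) is modular \cite[Chapter~X]{Birkhoff1967}.

Given finitely many elements \((p_i,t_i)\), let \(\tau\) be the largest level of a join of two of them. The closed balls with centres \(p_i\) and radii \(\tau-t_i\) meet pairwise. By the Helly property of subtrees, they have a common point \(q\). Then \((q,\tau)\) is an upper bound of the family, and it equals the pairwise join of level \(\tau\). So \(E_\theta\) has breadth at most two. Both properties pass to the interval \(L_\theta\), which is not a chain.
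\end{proof}

\begin{proposition}[Rotation obstruction]\label{prop:rotation}
The lattice \(L_\theta\) is a linear retract of a bifinite lattice if and only if \(\theta\) is rational.
\end{proposition}

\begin{proof}
Suppose that \(N\theta\) is an integer for some integer \(N\ge1\). Let \(\rho_k(s)\) be the largest multiple of \(2^{-k}/N\) strictly below \(s\). The function \(\rho_k\) is nondecreasing and left-continuous, and it commutes with adding \(c_j\). Applied coordinatewise, it maps \(E_\theta\) to itself and preserves nonempty bounded suprema. The maps \(z\mapsto e(-9,-9)\vee\rho_k(z)\) on \(L_\theta\) are linear, have finite image, and increase to the identity. Lemma~\ref{lem:retract}(ii) applies.

Now let \(\theta\) be irrational. By Lemma~\ref{lem:shift}, it suffices to show that a join-preserving map \(f:L_\theta\to L_\theta\) with \(\|f(z)-z\|_\infty\le1\) for all \(z\) has infinite image.

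Let \(z=(u,v,w_1,w_2,w_3)\in E_\theta\cap[-3,3]^5\). In \(L_\theta\) we have
\[
        z\vee e(u-3,4)=e(u,4),\qquad z\vee e(4,v-3)=e(4,v).
\]
The first coordinate of \(f(e(u-3,4))\) is at most \(u-2\), and that of \(f(z)\) is at least \(u-1\). Hence \(f(z)\) and \(f(e(u,4))\) have the same first coordinate. It depends only on \(u\), and we call it \(a(u)\). In the same way, the second coordinate of \(f(z)\) is a function \(b(v)\) of \(v\) alone.

Fix \(j\) and \(v\in[0,2]\). Take
\[
        u=v+c_j,\qquad w_j=u-3,\qquad w_i=\max(u,v+c_i)\quad(i\ne j).
\]
This defines an element \(z\in E_\theta\cap[-3,3]^5\). The \(w_j\)-coordinate of \(f(z)\) is at most \(u-2<a(u)\). Since \(f(z)\in E_\theta\), it follows that \(a(v+c_j)=b(v)+c_j\). The case \(j=1\) gives \(a=b\) on \([0,2]\), and the other two cases give
\[
        a(v+\theta)=a(v)+\theta,\qquad a(v+1)=a(v)+1\qquad(0\le v\le2).
\]
So \(a(v)-v\) is invariant under the rotation \(v\mapsto v+\theta\bmod1\) of \([0,1)\). Thus \(a\) is injective on the orbit of \(0\), which is infinite.
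\end{proof}

\section{Incidence functions and their kernels}\label{sec:kernel}

We now turn to convex bodies. Let \(n\ge1\), let \(U\) be the closed unit ball of \(\R^n\), and put \(\Pi=2U\times[-8,8]\). Points of \(\Pi\) are written \(p=(x,s)\). An \emph{\(\eps\)-incidence function in dimension \(n\)} is a function \(F:\Pi\times U\to\R\) such that
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item \(F(p,y)\) is convex in \(y\);
\item \(F(p,y)\) is quasiconvex in \(p\);
\item \(F(x,s,y)\) is nondecreasing in \(s\);
\item \(|F(x,s,y)-s-x\cdot y|\le\eps\) everywhere.
\end{enumerate}
It is \emph{finite-step} if only finitely many distinct functions \(F(p,\cdot)\) occur. No continuity in \(p\) is assumed.

\subsection{The incidence function of a join-preserving map}

\begin{proposition}[Local reduction]\label{prop:local}
Let \(A\subsetneq B\) be convex bodies in \(\R^d\), and let \(1\le n<d\). There are bodies \(K_p\in\KK(A,B)\) for \(p\in\Pi\), affine functions \(\lambda_y\) on \(\R^d\) for \(y\in U\), and a constant \(C\) with the following property. Suppose that \(Q\) is a join-preserving map from \(\KK(A,B)\) to the nonempty compact convex subsets of \(\R^d\), and that \(d_H(Q(K),K)\le\eps\) for all \(K\). Then
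\[
        F(p,y)=\max_{Q(K_p)}\lambda_y
\]
is a \(C\eps\)-incidence function in dimension \(n\).
\end{proposition}

\begin{proof}
Choose a point of \((\Int B)\setminus A\) and a hyperplane through it that misses \(A\). Take affine coordinates \((\xi,\tau)\in\R^{d-1}\times\R\) in which this point is the origin, the hyperplane is \(\{\tau=0\}\), and \((0,-1)\in\Int A\). Then \(\max_A\tau<0\). Regard \(\R^n\) as a subspace of \(\R^{d-1}\). For \(\rho>0\), \(p=(x,s)\in\Pi\) and \(y\in U\), put
\[
        \widehat p=(\rho x,\rho^2s),\qquad
        \lambda_y(\xi,\tau)=\rho^{-2}(\tau+\rho\,y\cdot\xi).
\]
Then \(\lambda_y(\widehat p)=s+x\cdot y\ge-10\). Fix \(\rho\) so small that \(8\rho^2<1\) and, for all \(p\) and \(y\),
\[
        \widehat p\in B,\qquad(\rho x,-1)\in A,\qquad\max_A\lambda_y<-10.
\]
Set \(K_p=\conv(A\cup\{\widehat p\})\), and let \(C\) be a common Lipschitz constant of the \(\lambda_y\) for the original Euclidean metric.

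Since \(\max_{K_p}\lambda_y=s+x\cdot y\), (F4) holds with error \(C\eps\). Since \(\lambda_y\) is affine in \(y\), (F1) holds. The map \(Q\) is monotone because it preserves joins. If \(p\) lies on the segment from \(p'\) to \(p''\), then \(K_p\subseteq K_{p'}\vee K_{p''}\). Hence \(Q(K_p)\subseteq Q(K_{p'})\vee Q(K_{p''})\), which gives (F2). If \(s\le s'\), then \((\rho x,\rho^2s)\) lies between \((\rho x,-1)\) and \((\rho x,\rho^2s')\). Hence \(K_{(x,s)}\subseteq K_{(x,s')}\), which gives (F3).
\end{proof}

\subsection{The separately convex kernel}

We eliminate the variable \(s\) by taking a supremum. A small quadratic penalty keeps the supremum away from the ends of the interval. For an incidence function \(F\) and \(0<\kappa\le1\), define
\begin{equation}\label{eq:kernel}
        \beta(s)=s+\frac{\kappa s^2}{144},\qquad
        G(x,y)=\kappa|x|^2+\sup_{|s|\le8}\bigl(F(x,s,y)-\beta(s)\bigr)
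        \qquad(x,y\in U).
\end{equation}

\begin{lemma}[Kernel lemma]\label{lem:kernel}
Let \(F\) be an \(\eps\)-incidence function with \(\eps\le\kappa/432\). Then \(G\) is separately convex, and
\begin{equation}\label{eq:saddle}
        \bigl|G(x,y)-x\cdot y-\kappa|x|^2\bigr|\le\eps.
\end{equation}
If \(F\) is finite-step, there are finitely many pairs \((\varphi_i,b_i)\) of convex functions on \(U\) such that, at each point \((x,y)\), we have \(G(x,y)=\varphi_i(x)+b_i(y)\) for some \(i\).
\end{lemma}

\begin{proof}
By (F4), the expression \(F(x,s,y)-\beta(s)\) is within \(\eps\) of \(x\cdot y-\kappa s^2/144\). This proves \eqref{eq:saddle}. Since \(\kappa/144\ge3\eps\), the expression is smaller for \(|s|>1\) than for \(s=0\). The supremum in \eqref{eq:kernel} may therefore be restricted to \(|s|\le1\). Convexity in \(y\) follows from (F1).

To prove convexity in \(x\), we pass to threshold functions. For \(|t|\le3\) and \(y\in U\), define
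\[
        a_{t,y}(x)=\sup\{s\in[-8,8]:F(x,s,y)<t\}\qquad(x\in2U).
\]
By (F4), the set on the right contains \([-8,-6)\) and misses \([6,8]\). Thus \(|a_{t,y}|\le6\). By (F2), the set \(\{p\in\Pi:F(p,y)<t\}\) is convex, so \(a_{t,y}\) is concave. Consequently \(a_{t,y}\) is \(12\)-Lipschitz on \(U\).

We claim that
\[
        \varphi_{t,y}(x)=\kappa|x|^2-\beta(a_{t,y}(x))
\]
is convex on \(U\). Write \(a=a_{t,y}\) and \(x_\mu=(1-\mu)x_0+\mu x_1\), where \(x_0,x_1\in U\) and \(0\le\mu\le1\). Since \(\beta\) is increasing on \([-8,8]\),
\[
\begin{aligned}
        \beta(a(x_\mu))
        &\ge\beta\bigl((1-\mu)a(x_0)+\mu a(x_1)\bigr)\\
        &=(1-\mu)\beta(a(x_0))+\mu\beta(a(x_1))
          -\frac{\kappa}{144}\mu(1-\mu)\bigl(a(x_1)-a(x_0)\bigr)^2\\
        &\ge(1-\mu)\beta(a(x_0))+\mu\beta(a(x_1))-\kappa\mu(1-\mu)|x_1-x_0|^2.
\end{aligned}
\]
The claim follows from the identity \(|x_\mu|^2=(1-\mu)|x_0|^2+\mu|x_1|^2-\mu(1-\mu)|x_1-x_0|^2\).

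Let \(x,y\in U\). If \(a_{t,y}(x)<s\le8\), then \(F(x,s,y)\ge t\). Letting \(s\) decrease to \(a_{t,y}(x)\), we obtain
\begin{equation}\label{eq:lower}
        G(x,y)\ge t+\varphi_{t,y}(x)\qquad(|t|\le3).
\end{equation}
Conversely, let \(|s|\le1\) and put \(t=F(x,s,y)\). Then \(|t|\le3\) by (F4), and \(a_{t,y}(x)\le s\) by (F3). Hence
\begin{equation}\label{eq:upper}
        \kappa|x|^2+F(x,s,y)-\beta(s)\le t+\varphi_{t,y}(x).
\end{equation}
Together these give \(G(x,y)=\sup_{|t|\le3}(t+\varphi_{t,y}(x))\), which is convex in \(x\).

Suppose that \(F\) is finite-step. Each set \(\{p:F(p,y)<t\}\) is a union of fibres of the finite-valued map \(p\mapsto F(p,\cdot)\). So only finitely many distinct functions \(\varphi_{t,y}\) occur as \(t\) and \(y\) vary. For fixed \((x,y)\), only finitely many \(t\) occur in \eqref{eq:upper}, and one of them gives equality in \eqref{eq:lower}. This \(t\) equals \(b(y)\), where \(b\) is one of the finitely many convex functions \(F(p,\cdot)\). Take all pairs consisting of a function \(\varphi_{t,y}\) and a function \(F(p,\cdot)\).
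\end{proof}

\section{The second-order finite-step obstruction}\label{sec:euclidean}

Separate convexity of a smooth function on the plane constrains only the diagonal entries of its Hessian. We show that, for the kernel of a finite-step function, it forces the Hessian into the smaller cone
\[
        \mathcal S=\cone\{\nu\nu^T:\nu\in\R^2\}
\]
of positive semidefinite matrices.

\subsection{Finite-valued gradients}

The next lemma is the analogue, for gradient fields, of the flux lemma in \cite[Section~5]{CKLposets}. The form of the jumps is Hadamard's classical compatibility condition.

\begin{lemma}[Finite-valued gradients give semidefinite fluxes]\label{lem:flux}
Let \(\Lambda\) be a finite set of linear forms on \(\R^2\). Let \(P:\R^2\to\R\) be continuous and separately convex, with \(P(w)\in\{\ell(w):\ell\in\Lambda\}\) for every \(w\). Then
\[
        T(\psi):=-\int_{\R^2}\nabla P(w)\,\nabla\psi(w)^T\,dw\in\mathcal S
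        \qquad\text{whenever }0\le\psi\in C_c^\infty(\R^2),
\]
and \(P\) is convex.
\end{lemma}

\begin{proof}
The coordinate axes and the lines \(\{\ell=\ell'\}\), for distinct \(\ell,\ell'\in\Lambda\), cut the plane into finitely many open sectors. Within one sector the sets \(\{P=\ell\}\) are disjoint and relatively closed. By connectedness, \(P\) agrees with a single form there.

Let \(\Gamma\) be a ray separating two sectors, with unit normal \(\nu_\Gamma\). Let \(q_+\) be the gradient of \(P\) on the side into which \(\nu_\Gamma\) points, and \(q_-\) the gradient on the other side. The two forms agree on \(\Gamma\), so
\[
        q_+-q_-=m_\Gamma\nu_\Gamma
\]
for some scalar \(m_\Gamma\). Choose a vector \(e\) parallel to a coordinate axis with \(e\cdot\nu_\Gamma>0\). Convexity of \(P\) in the direction \(e\) gives \((q_+-q_-)\cdot e\ge0\). Hence \(m_\Gamma\ge0\). The divergence theorem on each sector now yields
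\[
        T(\psi)=\sum_\Gamma\Bigl(\int_\Gamma\psi\Bigr)\,m_\Gamma\,\nu_\Gamma\nu_\Gamma^T\in\mathcal S,
\]
where the integrals are taken with respect to length.

If \(\chi\) is a nonnegative mollifier, the Hessian of \(P*\chi\) at \(w\) is \(T(\chi(w-\cdot))\). So all mollifications of \(P\) are convex, and so is their limit \(P\).
\end{proof}

\subsection{Finite selections of convex functions}

The sets on which the pieces of a kernel are active may be irregular. We avoid describing them by applying Lemma~\ref{lem:flux} to blow-ups.

\begin{lemma}[Separate convexity becomes joint convexity]\label{lem:selection}
Let \(G:(-1,1)^2\to\R\) be locally Lipschitz and separately convex. Suppose that at each point \(G\) agrees with one of finitely many functions
\[
        g_i(x,y)=\varphi_i(x)+b_i(y),
\]
where \(\varphi_i\) and \(b_i\) are convex on \((-1,1)\). Then \(G\) is convex.
\end{lemma}

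\begin{proof}
Fix a line \(r\mapsto z_0+rv\). On the open interval where it lies in the square, put \(\gamma(r)=G(z_0+rv)\) and \(\gamma_i(r)=g_i(z_0+rv)\). Each \(\gamma_i\) is convex. We must show that \(\gamma\) is convex.

First, \(\gamma\) has one-sided derivatives. Any sequence \(\tau_k\downarrow0\) has a subsequence along which \(\gamma(r+\tau_k)=\gamma_i(r+\tau_k)\) for a fixed \(i\). By continuity \(\gamma(r)=\gamma_i(r)\), so the difference quotients of \(\gamma\) along this subsequence tend to \((\gamma_i)'_+(r)\). The quotient \((\gamma(r+\tau)-\gamma(r))/\tau\) thus has only finitely many cluster values as \(\tau\downarrow0\). It is bounded and continuous for small \(\tau>0\), so these values form an interval, and it converges. Hence
\begin{equation}\label{eq:active}
        \gamma'_+(r)=(\gamma_i)'_+(r)\quad\text{for some }i\text{ depending on }r.
\end{equation}
The left derivative exists for the same reason.

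Next we show that
\begin{equation}\label{eq:kink}
        \gamma'_-(r)\le\gamma'_+(r)\quad\text{for every }r.
\end{equation}
Put \(z=(x,y)=z_0+rv\). By the Arzel\`a--Ascoli theorem, the functions \(w\mapsto(G(z+\tau w)-G(z))/\tau\) converge locally uniformly along some sequence \(\tau\downarrow0\). The limit \(P:\R^2\to\R\) is continuous and separately convex, and \(P(0)=0\). By the subsequence argument above, \(P(w)\) is the one-sided derivative at \(z\), in the direction \(w\), of some \(g_i\). So \(P(w)\) is the value at \(w\) of one of the finitely many linear forms
\[
        (h,k)\longmapsto(\varphi_i)'_\pm(x)\,h+(b_i)'_\pm(y)\,k,
\]
where the two signs are independent. By Lemma~\ref{lem:flux}, \(P\) is convex. Thus \(\gamma'_+(r)-\gamma'_-(r)=P(v)+P(-v)\ge0\), which is \eqref{eq:kink}.

Suppose that \(\gamma\) is not convex. Then there are \(r_0<r_1<r_2\) such that the slope \(m_1\) of its chord over \([r_0,r_1]\) exceeds the slope \(m_2\) of its chord over \([r_1,r_2]\). For \(\mu\in(m_2,m_1)\), the function \(\gamma(r)-\mu r\) is larger at \(r_1\) than at \(r_0\) and \(r_2\). It therefore attains its maximum over \([r_0,r_2]\) at an interior point \(r(\mu)\). At this point \(\gamma'_+\le\mu\le\gamma'_-\), so \eqref{eq:kink} gives \(\gamma'_+(r(\mu))=\mu\).

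There are infinitely many values of \(\mu\). Hence two of them, \(\mu<\mu'\), have the same index \(i\) in \eqref{eq:active} at \(r(\mu)\) and \(r(\mu')\). Adding the two maximality inequalities gives \((\mu'-\mu)(r(\mu')-r(\mu))\le0\), so \(r(\mu')\le r(\mu)\). Convexity of \(\gamma_i\) then yields
\[
        \mu'=(\gamma_i)'_+(r(\mu'))\le(\gamma_i)'_+(r(\mu))=\mu,
\]
a contradiction.
\end{proof}

\begin{proposition}[Second-order finite-step obstruction]\label{prop:finite-step}
For \(\eps\le1/432\), there is no finite-step \(\eps\)-incidence function in dimension one.
\end{proposition}

\begin{proof}
Suppose that one exists, and form its kernel \(G\) with \(\kappa=1\). By Lemmas~\ref{lem:kernel} and~\ref{lem:selection}, \(G\) is convex on \((-1,1)^2\) and within \(\eps\) of \(xy+x^2\). The Hessian of this quadratic lies outside \(\mathcal S\): at the points \(\pm v\), where \(v=(\frac14,-\frac12)\), the quadratic equals \(-\frac1{16}\). Therefore
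\[
        0\le G(v)+G(-v)-2G(0)\le-\tfrac18+4\eps<0,
\]
which is absurd.
\end{proof}

\subsection{Large independent families}

In dimension three the kernel gives more. We use contact points of paraboloids, as in the Alexandrov--Bakelman--Pucci method \cite{CaffarelliCabre1995}. We also use the observation that an upper bound for a separately convex function near a contact point implies a lower bound; compare \cite{BKK2000}.

\begin{proposition}[Breadth obstruction]\label{prop:breadth}
Let \(F\) be an \(\eps\)-incidence function in dimension three, with \(\eps\le10^{-8}\). For every \(N\) there are \(p_1,\ldots,p_N\in\Pi\) and \(y_1,\ldots,y_N\in U\) such that
\[
        F(p_k,y_l)<F(p_l,y_l)\qquad(k\ne l).
\]
\end{proposition}

\begin{proof}
Put \(\delta=1/40\) and \(\kappa=\delta/1600\), so that \(\eps\le\kappa/432\). Let \(G\) be the kernel \eqref{eq:kernel}, and write \(z=(x,y)\in\R^6\). By Lemma~\ref{lem:kernel}, the function \(H(z)=G(x,y)-x\cdot y\) is separately convex and satisfies \(|H|\le2\kappa\).

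For each \(w\in\R^6\) with \(|w|\le1/20\), choose a point \(z=z(w)\) maximizing \(H(z)-\delta|z-w|^2\) over \(|z|\le1/2\). Comparison with the value at \(w\) gives \(|z-w|^2\le4\kappa/\delta=1/400\), so \(|z|\le1/10\). Put \(q=2\delta(z-w)\) and
\[
        R(\zeta)=H(z+\zeta)-H(z)-q\cdot\zeta.
\]
By maximality, \(R(\zeta)\le\delta|\zeta|^2\) for \(|\zeta|\le2/5\). For \(\zeta=(h,k)\), separate convexity shows that the sum of the four numbers \(R(\pm h,\pm k)\) is at least \(4R(0)=0\). Hence
\begin{equation}\label{eq:contact}
        -3\delta|\zeta|^2\le R(\zeta)\le\delta|\zeta|^2\qquad(|\zeta|\le2/5).
\end{equation}
Let primes denote the objects attached to a second parameter \(w'\). We have
\[
        (q-q')\cdot\zeta=R'(z-z'+\zeta)-R'(z-z')-R(\zeta).
\]
Applying \eqref{eq:contact} for all \(\zeta\) with \(|\zeta|=|z-z'|\le1/5\), and using \(w=z-q/(2\delta)\), we obtain
\begin{equation}\label{eq:spread}
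        |q-q'|\le18\delta|z-z'|,\qquad|w-w'|\le10|z-z'|.
\end{equation}
These inequalities also hold when \(z=z'\), because \eqref{eq:contact} then gives \(q=\nabla H(z)=q'\).

Let \(q_x\in\R^3\) be the first block of \(q\), and put \(\omega=y+q_x-x\). The upper bound in \eqref{eq:contact}, for \(\zeta=(x'-x,0)\), can be written as
\begin{equation}\label{eq:gain}
        G(x',y)-G(x,y)\le\omega\cdot(x'-x)+\tfrac12|x'|^2-\tfrac12|x|^2
        -\bigl(\tfrac12-\delta\bigr)|x'-x|^2.
\end{equation}

Let \(\eta>0\) be small, and write \(c(x,s)=\beta(s)-\kappa|x|^2\). For each \(w\), use \eqref{eq:kernel} to choose \(p=(x,s)\in\Pi\) with
\[
        F(p,y)-c(p)>G(x,y)-\eta^2.
\]
The constants \(C_1,C_2,C_3>0\) below do not depend on \(\eta\). Start with at least \(C_1\eta^{-6}\) parameters \(w\) at mutual distances at least \(400\eta\). The vectors \(\omega\) lie in a fixed bounded subset of \(\R^3\). So we may keep at least \(C_2\eta^{-3}\) parameters whose vectors \(\omega\) form a set of diameter at most \(\eta\). Let \(\omega_0\) be one of these vectors. The real numbers
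\[
        r=c(p)+\tfrac12|x|^2+\omega_0\cdot x
\]
lie in a fixed bounded interval. So we may keep at least \(C_3\eta^{-1}\) parameters whose numbers \(r\) differ by at most \(\eta^2\).

Let \(w\ne w'\) be two of the remaining parameters. By \eqref{eq:spread}, \(|z-z'|\ge40\eta\). Since \(y=\omega+x-q_x\),
\[
        |z-z'|\le|x-x'|+|y-y'|\le2|x-x'|+18\delta|z-z'|+\eta
        \le2|x-x'|+\tfrac12|z-z'|.
\]
Thus \(|x-x'|\ge10\eta\). Now \(F(p',y)-c(p')\le G(x',y)\) by \eqref{eq:kernel}. Combining this with the choice of \(p\) and with \eqref{eq:gain} gives
\[
\begin{aligned}
        F(p',y)-F(p,y)
        &<\eta^2+(r'-r)+(\omega-\omega_0)\cdot(x'-x)-\tfrac{19}{40}|x'-x|^2\\
        &\le2\eta^2+\eta|x'-x|-\tfrac{19}{40}|x'-x|^2<0.
\end{aligned}
\]
For small \(\eta\), at least \(N\) parameters remain. Their pairs \((p,y)\) have the required property.
\end{proof}

\section{Proof of the classification}\label{sec:classification}

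\subsection{The convex-hull obstruction}

In the next theorem, \(Q\) need not be Scott-continuous and need not lie below the identity.

\begin{theorem}[Convex-hull obstruction]\label{thm:hull}
Let \(A\subsetneq B\) be convex bodies in \(\R^d\), where \(d\ge2\). There is \(\eps_0>0\) with the following property. Let \(Q\) map \(\KK(A,B)\) to the nonempty compact convex subsets of \(\R^d\), and suppose that
\[
        Q(K\vee K')=Q(K)\vee Q(K'),\qquad d_H(Q(K),K)\le\eps_0
\]
for all \(K,K'\in\KK(A,B)\). Then the image of \(Q\) is infinite. If \(d\ge4\), it has infinite breadth.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:local} with \(n=1\), and choose \(\eps_0\) with \(C\eps_0\le1/432\). If \(Q\) had finite image, its incidence function would be finite-step, contrary to Proposition~\ref{prop:finite-step}.

If \(d\ge4\), apply Proposition~\ref{prop:local} also with \(n=3\), and decrease \(\eps_0\) so that the new constant satisfies \(C\eps_0\le10^{-8}\). Given \(N\ge2\), take \(p_k\) and \(y_k\) from Proposition~\ref{prop:breadth}. The maximum of \(\lambda_{y_l}\) on \(Q(K_{p_l})\) exceeds its maximum on \(\bigvee_{k\ne l}Q(K_{p_k})\). So no term can be omitted from the join of \(Q(K_{p_1}),\ldots,Q(K_{p_N})\). As \(N\) is arbitrary, the breadth is infinite.
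\end{proof}

\subsection{The positive case and the classification}

\begin{theorem}[Classification for lattices of convex bodies]\label{thm:main}
Let \(A\subseteq B\) be convex bodies in \(\R^d\), \(d\ge1\). Then \(\KK(A,B)\) is a countably based FS-lattice. It is a linear retract of a bifinite lattice if and only if \(d=1\) or \(A=B\).
\end{theorem}

\begin{proof}
The first assertion is part of Corollary~\ref{cor:bodies}. If \(A=B\), the lattice has one element. If \(d=1\), record how far an interval extends beyond \(A\) on each side. This identifies \(\KK(A,B)\) with a product \([0,l_1]\times[0,l_2]\). Replace each positive coordinate by the largest multiple of \(2^{-k}\) strictly below it, and leave zero coordinates unchanged. These maps are linear, have finite image, and increase to the identity. Lemma~\ref{lem:retract}(ii) applies.

Let \(d\ge2\) and \(A\ne B\). If \(\KK(A,B)\) were a linear retract of a bifinite lattice, Corollary~\ref{cor:bodies} would give linear maps with finite image arbitrarily close to the identity. Theorem~\ref{thm:hull} excludes them.
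\end{proof}

\begin{corollary}[The question of Huth, Jung and Keimel]
The linear retracts of bifinite lattices do not exhaust the FS-lattices. There is a countably based counterexample in which every interval with more than one element is again a counterexample. There is also a countably based counterexample that is modular and has breadth two.
\end{corollary}

\begin{proof}
For the first example take \(\KK(D,2D)\), where \(D\) is the closed unit disc in the plane. Its intervals with more than one element are lattices \(\KK(A,B)\) with \(A\ne B\), and Theorem~\ref{thm:main} applies to each. For the second take \(L_\theta\) with \(\theta\) irrational, and use Lemma~\ref{lem:tree} and Proposition~\ref{prop:rotation}.
\end{proof}

\begin{corollary}[Finite breadth does not suffice]\label{cor:breadth}
Let \(M\) be a complete lattice whose identity is a directed supremum of linear maps with images of finite breadth. If \(d\ge4\) and \(A\subsetneq B\), then \(\KK(A,B)\) is not a linear retract of \(M\).
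\end{corollary}

\begin{proof}
Let \((g_i)\) be the given family, and suppose that \(\iota,r\) form a linear retraction. The linear maps \(rg_i\iota\) on \(\KK(A,B)\) have images of finite breadth, and their directed supremum is the identity. The last paragraph of the proof of Lemma~\ref{lem:shift} does not use finiteness of the images, so these maps converge uniformly to the identity. This contradicts Theorem~\ref{thm:hull}.
\end{proof}

\begin{remark}
Corollary~\ref{cor:breadth} separates the two obstructions. A product of lattices \(L_\theta\) satisfies its hypothesis, by projection onto finitely many factors. So for \(d\ge4\) the convex-body counterexamples are not linear retracts of products of the modular ones. The restriction \(d\ge4\) comes from the counting in Proposition~\ref{prop:breadth}, which in dimension \(n\) leaves about \(\eta^{2-n}\) parameters. We do not know whether Corollary~\ref{cor:breadth} also holds for \(d=2\) and \(d=3\).
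\end{remark}

\end{document}
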